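\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\title{Simultaneous popular differences in vector spaces and intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Green proved that every dense set has a popular difference for three-term arithmetic progressions, and Green and Tao proved the same for four-term progressions. Conlon, Dong, and Hong asked whether there is always one difference which is popular for both. We show that the answer is no in $\F_p^n$ for every prime $p\ge5$, in cyclic groups of prime order, and in intervals. More generally, over every odd prime field and over the integers, we determine all finite families of one-dimensional patterns which always have a common popular difference. The members with at least three points must agree up to translation and reflection, and must be triples or parallelograms. The counterexamples for general families use the layered construction with which Fox and Pham proved a tower-type lower bound in Green's theorem.
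\end{abstract}

\section{Introduction}

Roth's theorem \cite{Roth} implies that a dense set of integers contains a positive proportion of all three-term arithmetic progressions. This proportion can be far smaller than in a random set of the same density. Bergelson, Host, and Kra \cite{BHK} discovered, in the setting of ergodic theory, that the loss disappears if one may choose the common difference. Green \cite{G05} proved the combinatorial version for progressions of length three, and Green and Tao \cite{G06,GT10} proved it for length four. Ruzsa's appendix to \cite{BHK} shows that it fails for length five.

A \emph{pattern} is a finite subset $P$ of $\F_p$ or of $\Z$ with at least two points. For a function $f$ on $\F_p^n$, on $\Z_N$, or on $[N]=\{1,\dots,N\}$, let
\[
\Lambda_P(f;d)=\E_x\prod_{a\in P}f(x+ad).
\]
On $[N]$ we extend $f$ by zero and read $\E_x$ as $\frac1N\sum_{x\in\Z}$. We identify a set with its indicator function. A finite family $\cP$ of patterns in $\F_p$ is \emph{simultaneously popular} if, for each $\epsilon>0$ and all sufficiently large $n$, every $A\subset\F_p^n$ of density $\alpha$ has a nonzero $d$ with
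\[
\Lambda_P(A;d)\ge\alpha^{|P|}-\epsilon\qquad\text{for all }P\in\cP.
\]
For patterns in $\Z$ we make the same definition with $[N]$ in place of $\F_p^n$. A pattern $P$ is \emph{popular} if $\{P\}$ is simultaneously popular.

A \emph{triple} is a pattern with three points. A \emph{parallelogram} is a pattern with four points satisfying $a_1+a_2=a_3+a_4$. Sah, Sawhney, and Zhao completed the classification of single patterns in the integers.

\begin{thm}[\cite{G05,GT10,SSZ}]\label{thm:single}
A pattern in $\Z$ with at least three points is popular if and only if it is a triple or a parallelogram.
\end{thm}

Conlon, Dong, and Hong \cite{CDH} recently studied differences which are popular for several patterns at once; see also Shao and Zhang \cite{SZ}. They proved a positive result for polynomial progressions over $\F_p$. They also found subsets of $\F_p^n$ in which $d$ and $2d$ are never both popular for three-term progressions. They observed that $\{0,1\}$ and $\{0,1,2\}$ are simultaneously popular, and asked whether the same is true of $\{0,1,2\}$ and $\{0,1,2,3\}$. We answer this question.

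\begin{thm}\label{thm:ap}
Let $0<\alpha<1$ and let $p\ge5$ be prime. There is $c>0$ such that, for all sufficiently large $n$, some $A\subset\F_p^n$ of density $\alpha+o(1)$ satisfies
\[
\Lambda_{\{0,1,2\}}(A;d)\le\alpha^3-c\qquad\text{or}\qquad\Lambda_{\{0,1,2,3\}}(A;d)\le\alpha^4-c
\]
for every nonzero $d$. The same holds in $\Z_N$ for all large primes $N$, and in $[N]$ for all large $N$.
\end{thm}

Our main result solves the problem for all families. Call two patterns \emph{congruent} if one is a translate of the other or of its negative.

\begin{thm}\label{thm:main}
Let $\cP$ be a finite family of patterns in $\F_p$, where $p$ is an odd prime, or in $\Z$. Then $\cP$ is simultaneously popular if and only if its members with at least three points are pairwise congruent, and each of them is a triple or a parallelogram.
\end{thm}

Thus $\{0,1,3\}$ and $\{0,2,3\}$ always have a common popular difference, while $\{0,1,3\}$ and $\{0,1,2\}$ need not have one. Over $\F_p$ there is no assumption that $p$ is large compared with the patterns.

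The main tool comes from the work of Fox and Pham \cite{FP}, who showed that the dimension needed in Green's theorem is a tower of height $\Theta(\log(1/\epsilon))$; see also \cite{FP2,FPZ}. They build a function in levels. Each level makes a new range of differences unpopular. It is placed in independent directions on different cosets, so the differences treated at earlier levels do not see it. We insert into this scheme a level made from quadratic functions, which treats all but boundedly many of the remaining differences at once. Three levels then suffice in every dimension. The scheme also lets us put different local models on different cosets. The attainable deviations from the random count therefore form a convex cone, and we can cancel unwanted terms by linear algebra.

The use of quadratic functions to lower progression counts goes back to Ruzsa \cite{BHK} and Gowers \cite{Gow}, and was developed in \cite{SSZ,BSST}. In one step we use the random phase argument of Fox, Pham, and Zhao \cite{FPZ2}. The positive half of Theorem \ref{thm:main} follows the method of Green and Tao \cite{G06,GT10}, with an added second moment calculation.

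\vspace{0.1cm}
\noindent\textbf{Organization.} Section \ref{sec:reg} recalls the quadratic regularity lemma and deduces a counting lemma. Section \ref{sec:suff} shows that the condition in Theorem \ref{thm:main} is sufficient. Section \ref{sec:nec} shows that it is necessary and proves Theorem \ref{thm:ap}.

We write $\T=\mathbb{R}/\Z$. The character with frequency $\xi$ is $u\mapsto e(\xi\cdot u)$, where $e(\theta)=\exp(2\pi i\theta/p)$ on $\F_p$ and $e(\theta)=\exp(2\pi i\theta)$ on $\T$. Fourier coefficients are normalized by $F(u)=\sum_\xi\widehat F(\xi)e(\xi\cdot u)$. Implied constants may depend on $p$ and $\cP$.

\section{Regularity lemma and counting lemma}\label{sec:reg}

Let $Z$ be a finite vector space over $\F_p$ if the patterns lie in $\F_p$, and a torus if they lie in $\Z$. The \emph{profile} of a function $F:Z\to\mathbb{R}$ is
\[
\Phi_P(F;q)=\E_{u,v\in Z}\prod_{a\in P}F(u+av+a^2q),\qquad q\in Z.
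\]
A change of variables shows that congruent patterns have the same profile. For a trigonometric polynomial $F$,
\begin{equation}\label{eq:fourier}
\Phi_P(F;q)=\sum_{\substack{(\xi_a)_{a\in P}\\ \sum\xi_a=\sum a\xi_a=0}}e\Big(q\cdot\sum_{a\in P}a^2\xi_a\Big)\prod_{a\in P}\widehat F(\xi_a).
\end{equation}

We quote the regularity lemma in both settings. The vector space version is Proposition 3.12 of \cite{G06}, which is written for $p=5$; see \cite{BSST} for all odd $p$. The interval version is Theorem 1.2 of \cite{GT10}, whose terminology we use.

\begin{lem}[Quadratic regularity lemma]\label{lem:reg}
For each $\delta>0$ and each increasing function $R$ there is $M_0$ such that the following holds for large $n$ and $N$. Every $f:\F_p^n\to[0,1]$ or $f:[N]\to[0,1]$ can be written as $f_1+f_2+f_3$, where $f_1$ and $f_1+f_2$ take values in $[0,1]$, $\|f_2\|_2\le\delta$, and $\|f_3\|_{U^3}\le1/R(M)$ for some $M\le M_0$. The function $f_1$ has the following form, with $F$ taking values in $[0,1]$.
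\begin{enumerate}
\item On $\F_p^n$, we have $f_1(x)=F(L(x),Q(x))$. Here $L$ is a tuple of at most $M$ linear forms, and $Q$ is a tuple of at most $M$ quadratic forms, every nontrivial combination of which has rank at least $R(M)$.
\item On $[N]$, we have $f_1(x)=F(g(x)\Gamma,\,x\bmod r,\,x/N)$. Here $G/\Gamma$ is a nilmanifold of complexity at most $M$ with a filtration $G=G_1\supseteq G_2$ of degree two, $r\le M$, $F$ is $M$-Lipschitz, and $g$ is an $(R(M),N)$-irrational polynomial sequence.
\end{enumerate}
\end{lem}

We use two further facts. The first is the generalized von Neumann inequality \cite{GW,GT10}. Consider a system of linear forms such that, for each form, the others can be split into three classes none of which has that form in its span. Then the average of a product of $1$-bounded functions of these forms is at most a constant times the $U^3$ norm of any one of the functions.

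The second is Theorem 1.11 of \cite{GT10}, in its corrected form for translation-invariant systems. Let $\Psi=(\psi_1,\dots,\psi_t)$ be such a system of integer linear forms. For $i=1,2$, let $V_i\subset\mathbb{R}^t$ be spanned by the vectors $(\psi_1(\mathbf n)^i,\dots,\psi_t(\mathbf n)^i)$. Let $G^\Psi$ be generated by the elements $(h^{v_1},\dots,h^{v_t})$ with $h\in G_i$ and $v\in V_i\cap\Z^t$. Let $\mathbf n$ range over a coset of a sublattice of bounded index, inside a box with sides comparable to $N$. Then the points $(g(\psi_j(\mathbf n))\Gamma)_j$ equidistribute in $G^\Psi/(G^\Psi\cap\Gamma^t)$. For Lipschitz test functions, the error tends to zero as $R(M)$ and $N$ tend to infinity with the other parameters bounded.

\begin{lem}[Counting lemma]\label{lem:count}
Let $\cP$ be a finite family of patterns with at most four points, and let $\delta>0$. Suppose that $n$ or $N$ is sufficiently large and that $f$ is a $[0,1]$-valued function of density $\alpha$. Then there are a probability measure $\mu$ on the nonzero differences, a group $Z$ as above, and a random continuous function $F_\omega:Z\to[0,1]$ with $\E_\omega\E_uF_\omega(u)=\alpha+O(\delta)$, such that the functions $\varphi_P(q)=\E_\omega\Phi_P(F_\omega;q)$ satisfy
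\begin{align}
\E_{d\sim\mu}\Lambda_P(f;d)&=\E_q\varphi_P(q)+O(\delta)&&\text{for }P\in\cP,\label{eq:first}\\
\E_{d\sim\mu}\Lambda_P(f;d)\Lambda_{P'}(f;d)&=\E_q\varphi_P(q)\varphi_{P'}(q)+O(\delta)&&\text{for }P,P'\in\cP\text{ with }|P|,|P'|\le3.\label{eq:second}
\end{align}
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:reg}. In this proof, $o(1)$ denotes a quantity which is as small as we wish if $R$ grows fast enough and $n$ or $N$ is large enough.

In $\F_p^n$, let $\mu$ be uniform on the nonzero elements of $W=\ker L$. In $[N]$, let $\pi$ be the projection from $G/\Gamma$ to the torus $G/G_2\Gamma$, so that $\pi(g(x)\Gamma)=\theta_0+x\theta$ for some $\theta_0,\theta$. Choose $\kappa>0$ small in terms of $\delta$ and $M$. Let $\sigma\ge0$ be a Lipschitz function on this torus which has integral one and is supported within $\kappa$ of zero. On the multiples of $r$ in $[1,\kappa N]$, let $\mu(d)$ be proportional to $\sigma(d\theta)$. By equidistribution for the forms $x$ and $x+d$, the average of $\sigma(d\theta)$ over these multiples is $1+o(1)$.

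We first replace $f$ by $f_1$, one factor at a time. A factor $f_2$ contributes $O(\delta)$ for every $d$. Now consider a factor $f_3$. The density of $\mu$ is within $\delta$ in $L^1$ of a combination of linear phases in $d$, with the sum of the absolute values of the coefficients bounded in terms of $M$ and $\delta$. A linear phase in $d$ is a product of linear phases in $x+a_1d$ and $x+a_2d$, and absorbing these into the functions does not change their $U^3$ norms. The generalized von Neumann inequality applies to the forms $x+ad$ when $|P|\le4$. It also applies to the forms $x+ad$ and $y+a'd$, with $a\in P$ and $a'\in P'$, when $|P|,|P'|\le3$: put at most one form in $x$ and one form in $y$ in each class. So $f_3$ contributes $O(\delta)+o(1)$.

It remains to evaluate the averages for $f_1$. We prove \eqref{eq:second} for $f_1$ without using the bound on $|P|$. Omitting the forms in $y$ gives \eqref{eq:first} and, with a single form, the statement about the mean of $F_\omega$.

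In $\F_p^n$, let $Z$ be the target of $Q$, let $B$ be the symmetric bilinear map with $B(x,x)=Q(x)$, and let $F_\omega(u)=F(\omega,u)$, where $\omega$ is uniform in the image of $L$. For $d\in W$,
\[
f_1(x+ad)=F_{L(x)}\big(Q(x)+2aB(x,d)+a^2Q(d)\big).
\]
Let $x$ and $y$ range over fixed cosets of $W$, and let $d$ range over $W$. Every nontrivial linear combination of the coordinates of
\[
\big(Q(x),\,B(x,d),\,Q(y),\,B(y,d),\,Q(d)\big)\in Z^5
\]
is a quadratic polynomial on $W^3$ whose matrix has a block of rank at least $R(M)-2M$. Its exponential sum is therefore at most $p^{M-R(M)/2}$ in absolute value. So this tuple is within $o(1)$ of uniform in total variation. The term $d=0$ is negligible, and \eqref{eq:second} follows.

In $[N]$, let $Z=G_2/(G_2\cap\Gamma)$. This torus acts on $G/\Gamma$, and we write the action additively. Split the ranges of $x$ and $y$ into residue classes modulo $r$ and intervals of length $\kappa N$. At a cost of $O_M(\kappa)$, we may discard the intervals near the ends of $[N]$ and fix the last two arguments of $F$ on each piece. Apply equidistribution to the forms $x+ad$ with $a\in P\cup\{0,1\}$ and $y+a'd$ with $a'\in P'$. Denote a point of the resulting nilmanifold by $((w_a)_a,(w'_{a'})_{a'})$. The weight $\sigma(d\theta)$ becomes $\sigma(\pi(w_1)-\pi(w_0))$.

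In this block notation, $V_1$ is spanned by $(1,0)$, $(0,1)$ and $(a,a')$. The space $V_2$ is spanned by $(1,0)$, $(0,1)$, $(a,0)$, $(0,a')$ and $(a^2,a'^2)$. Hence the fiber $\pi(w_1)=\pi(w_0)$, with its Haar measure, is the image of $(G/\Gamma)^2\times Z^3$ under
\[
(w,w',v,v',q)\mapsto\big((w+av+a^2q)_a,\ (w'+a'v'+a'^2q)_{a'}\big).
\]
Every other fiber of $\pi(w_1)-\pi(w_0)$ is a translate of this one by an element $((h^a)_a,(h^{a'})_{a'})$. On the support of $\sigma$ we can take $h$ within $O_M(\kappa)$ of the identity. So, up to an error $O_M(\kappa)$, we may integrate over the zero fiber alone. Let $\omega=(w,j,s)$ be uniform in $G/\Gamma\times\Z_r\times[0,1]$, and let $F_\omega(u)=F(w+u,j,s)$. Summing over the pieces gives \eqref{eq:second}.
\end{proof}

\section{Sufficiency}\label{sec:suff}

In this section we prove the positive half of Theorem \ref{thm:main}. The first moment finds a good difference for one pattern. The second moment shows that most differences then serve the other patterns as well.

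\begin{thm}\label{thm:suff}
Let $P$ be a triple or a parallelogram. Any finite family consisting of two-point patterns and patterns congruent to $P$ is simultaneously popular.
\end{thm}

\begin{proof}
Translating a pattern does not change its counts, and the negative of a parallelogram is one of its translates. So we may take $\cP$ to consist of $P$, some two-point patterns, and $-P$ if $P$ is a triple. Apply Lemma \ref{lem:count} to $f=A$. Let $m_\omega$ be the mean of $F_\omega$. By convexity, $\E_\omega m_\omega^k\ge\alpha^k-O(\delta)$ for $k\le4$.

If $|S|=2$, then $\varphi_S$ is the constant $\E_\omega m_\omega^2$. By \eqref{eq:first} and \eqref{eq:second}, the variable $\Lambda_S(A;d)$ has mean at least $\alpha^2-O(\delta)$ and variance $O(\delta)$ under $\mu$. If $P$ is a triple, then $\varphi_P=\varphi_{-P}$, and \eqref{eq:second} gives
\[
\E_{d\sim\mu}\big(\Lambda_P(A;d)-\Lambda_{-P}(A;d)\big)^2=O(\delta).
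\]
By Markov's inequality, there is a set $D$ of differences with $\mu(D)\ge1-O(\delta^{1/3})$ on which $\Lambda_S(A;d)\ge\alpha^2-O(\delta^{1/3})$ for every two-point $S\in\cP$. If $P$ is a triple, we may also require $|\Lambda_P(A;d)-\Lambda_{-P}(A;d)|\le\delta^{1/3}$ on $D$.

We claim that $\E_q\Phi_P(F_\omega;q)\ge m_\omega^{|P|}$. For a triple this is an equality, as the three points $u+av+a^2q$ are independent and uniform. For a parallelogram with $a_1+a_2=a_3+a_4$, the scalar solutions of $\sum w_a=\sum aw_a=\sum a^2w_a=0$ are the multiples of one vector of the form $(w,-w,w',-w')$, which we take to be primitive in the integer case. By \eqref{eq:fourier} and uniform approximation,
\[
\E_q\Phi_P(F_\omega;q)=\sum_\xi|\widehat{F_\omega}(w\xi)|^2|\widehat{F_\omega}(w'\xi)|^2\ge m_\omega^4.
\]
Now \eqref{eq:first} gives $\E_{d\sim\mu}\Lambda_P(A;d)\ge\alpha^{|P|}-O(\delta)$. So some $d\in D$ has $\Lambda_P(A;d)\ge\alpha^{|P|}-O(\delta^{1/3})$. When $\delta$ is small in terms of $\epsilon$, this $d$ works for all of $\cP$.
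\end{proof}

\section{Necessity}\label{sec:nec}

A family which violates the condition of Theorem \ref{thm:main} contains one of the following:
\begin{itemize}
\item a pattern with at least four points which is not a parallelogram;
\item two non-congruent patterns, each of which is a triple or a parallelogram.
\end{itemize}
It suffices to treat these subfamilies. In the integers, the first case is covered by Theorem \ref{thm:single}. Neither case occurs over $\F_3$. From now on $p\ge5$, and all patterns have at least three points.

\subsection{From local models to sets}

Let $Z=\F_p^2$ for patterns in $\F_p$, and let $Z=\T$ for patterns in $\Z$. A \emph{local model} is a real trigonometric polynomial $F$ on $Z$ with mean one. We work with vectors $v=(v_P)_{P\in\cP}$ of continuous real functions on $Z$, under the uniform norm. For $t>0$, let $\cK_t$ be the closed convex cone generated by the vectors
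\[
\big(\Phi_P(F;\cdot)-1\big)_{P\in\cP},\qquad\text{where $F$ is a local model with }\|F-1\|_\infty\le t.
\]
Let $\cK=\bigcap_{t>0}\cK_t$. Call $v$ \emph{separating} if $\min_{P\in\cP}v_P(q)<0$ for every $q\in Z$. As $Z$ is compact, this is an open condition.

\begin{thm}\label{thm:transfer}
Suppose that $\cK$ contains a separating vector, and let $0<\alpha<1$. There is $c>0$ such that the following holds for $V=\F_p^n$ with all large $n$, or, for integer patterns, for $V=\Z_N$ with infinitely many $N$. There is $A\subset V$ of density $\alpha+o(1)$ such that every nonzero $d\in V$ has $\Lambda_P(A;d)\le\alpha^{|P|}-c$ for some $P\in\cP$.
\end{thm}

Identify $\Z_N$ with $[N]$. For $0<|d|<N$, the count in $[N]$ is at most the count in $\Z_N$, and for $|d|\ge N$ it is zero. So in both settings the conclusion implies that $\cP$ is not simultaneously popular.

\vspace{0.1cm}
\noindent\textbf{Construction idea}
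\vspace{0.1cm}

If $Q$ is a nondegenerate quadratic map, then the count of $F(Q(y))$ at a nonzero difference $d$ is roughly $\Phi_P(F;Q(d))$. To realize a convex combination of profiles, we add a coordinate $x$ and use a model $F_x$ on the coset labelled by $x$. The map $Q$ must be the same on every coset, so that all the models see the same value $Q(d)$. Differences which move $x$ now involve several models. Following \cite{FP}, we shift each model by its own independent coordinate $z_x$. These differences then see only the means of the models, and a small bias in $x$ makes them unpopular. The price is a bounded set of new differences, which move only the coordinates $z_x$. A last level, placed in random directions, makes these unpopular too.

We find separating vectors in the next three subsections, and then prove Theorem \ref{thm:transfer}.

\subsection{Leading terms of a profile}

A \emph{relation} on a pattern $S$ is a tuple $(\xi_a)_{a\in S}$ of nonzero frequencies with $\sum\xi_a=\sum a\xi_a=0$. Its \emph{phase} is $\sum a^2\xi_a$. There are no relations on fewer than three points. On a triple, the relations are the multiples $(w_a\xi)_a$ of one scalar vector $w$, and their phases are nonzero.

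For a multiset $\cM$ of nonzero frequencies, define
\[
C_\cM(P,q)=\sum_{S\subset P}\ \sum_{(\xi_a)_{a\in S}}e\Big(q\cdot\sum_{a\in S}a^2\xi_a\Big),
\]
where the inner sum is over the relations on $S$ whose multiset of entries is $\cM$. If $g$ is a real trigonometric polynomial with mean zero, then \eqref{eq:fourier} gives
\[
\Phi_P(1+sg;q)-1=\sum_{j\ge3}s^j\Theta_j(g)(P,q),\qquad\text{where}\quad\Theta_j(g)=\sum_{|\cM|=j}C_\cM\prod_{\xi\in\cM}\widehat g(\xi).
\]
Dividing by a power of $s$ and letting $s\to0^+$, we see that
\begin{equation}\label{eq:leading}
\Theta_3(g)\in\cK,\qquad\text{and}\qquad\Theta_4(g)\in\cK\ \text{ whenever }\Theta_3(g)=0.
\end{equation}

\begin{lem}\label{lem:cubic}
If $|\cM|=3$, then $\re(zC_\cM)\in\cK$ for every complex number $z$.
\end{lem}

\begin{proof}
Since $\Theta_3(-g)=-\Theta_3(g)$, the cone $\cK$ contains the real span of the vectors $\Theta_3(g)$. Restrict to those $g$ with frequencies in $\pm\cM$. Then $\Theta_3(g)$ is a polynomial in independent complex variables $\widehat g(\xi)$ and their conjugates $\widehat g(-\xi)$, and distinct multisets give distinct monomials. A real linear functional which vanishes on all values of this polynomial therefore vanishes on the real and imaginary parts of each coefficient.
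\end{proof}

The next lemma shows that a suitable multiset detects exactly the affine copies of one pattern. For integer patterns, affine maps may have rational coefficients.

\begin{lem}\label{lem:affine}
Let $(\xi_a)$ be a relation on a pattern $P_0$ whose entries span a space of dimension $|P_0|-2$. Let $\cM$ be its multiset of entries, and suppose that its phase $\xi_*$ is nonzero. Suppose also that $\re(zC_{r\cM})\in\cK$ for all complex $z$ and all nonzero $r$ in $\F_p$ or $\Z$. Then for every continuous real function $\psi$ with mean zero on $\F_p$ or $\T$, the cone $\cK$ contains the vector
\begin{equation}\label{eq:affine}
v_P(q)=\sum_{\phi}\psi\big((\lambda_\phi^2\xi_*)\cdot q\big).
\end{equation}
The sum is over the affine maps $\phi$ with slope $\lambda_\phi\ne0$ and $\phi(P_0)\subset P$.
\end{lem}

\begin{proof}
Each relation counted by $C_\cM(P,q)$ arises from an injection $\phi:P_0\to P$ with $\sum\phi(a)\xi_a=0$. The number of injections giving the same relation depends only on the multiplicities in $\cM$. The space of all scalar functions $\phi$ with $\sum\phi(a)\xi_a=0$ has dimension two, so it is the space of affine functions. The phase of the relation given by $\phi$ is $\sum\phi(a)^2\xi_a=\lambda_\phi^2\xi_*$. Hence $C_{r\cM}(P,q)$ is a positive constant, independent of $P$, times $\sum_\phi e((r\lambda_\phi^2\xi_*)\cdot q)$. Real trigonometric polynomials with mean zero are dense among the functions $\psi$, and the lemma follows.
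\end{proof}

\subsection{Local models over $\F_p$}

For nonzero $\xi\in\F_p^2$, let
\[
h_\xi(q)=\sum_{\lambda\ne0}e(\lambda\xi\cdot q)=p\cdot1_{\xi\cdot q=0}-1.
\]
This function has no zeros. Each triple contributes $\pm h_\xi$ to $\Theta_3(\pm h_\xi)$. Therefore
\begin{equation}\label{eq:radial}
\pm\Big(\tbinom{|P|}{3}h_\xi\Big)_{P\in\cP}\in\cK.
\end{equation}

\begin{lem}\label{lem:one}
If $P\subset\F_p$ has at least four points and is not a parallelogram, then the cone $\cK$ for $\cP=\{P\}$ contains the constant $-1$.
\end{lem}

\begin{proof}
Fix $t>0$. It suffices to find a local model $F$ with $\|F-1\|_\infty\le t$ and $\E_q\Phi_P(F;q)<1$. Indeed, the model $u\mapsto F(\lambda u)$ has profile $\Phi_P(F;\lambda q)$. The average of $\Phi_P(F;\lambda q)-1$ over $\lambda\ne0$ lies in $\cK_t$ and is invariant under dilations of $q$. So it is a negative constant plus a real combination of the functions $h_\xi$, and we can remove the latter using \eqref{eq:radial}.

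We take $F=1+sg$ with $s>0$ small. Only relations with phase zero survive the average over $q$. These have at least four entries. On a four-point set they are the multiples $(w_a\xi)_a$ of one scalar vector $w$. If the multiset of entries of $w$ is symmetric under negation, then we can label the points so that $w_{a_1}=-w_{a_2}$ and $w_{a_3}=-w_{a_4}$. Comparing $\sum aw_a=0$ with $\sum a^2w_a=0$ then gives
\begin{equation}\label{eq:paired}
a_1+a_2=a_3+a_4\qquad\text{and}\qquad w_{a_1}\ne\pm w_{a_3}.
\end{equation}

Suppose that $|P|=4$. As in \cite{FPZ2}, choose the coefficients $\widehat g(\xi)$, for $\xi\ne0$, uniformly from the unit circle, independently apart from the requirement that $g$ is real. We have
\[
\E_q\Theta_4(g)(P,q)=\sum_{\xi\ne0}\prod_{a\in P}\widehat g(w_a\xi).
\]
As $P$ is not a parallelogram, $w$ is not symmetric, so each summand has expectation zero. The sum is real and continuous in the coefficients, and it is positive when they all equal one. So it is negative for some choice of $g$, as required.

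Suppose that $|P|\ge5$, and take a five-point set $S\subset P$. The scalar solutions on $S$ of $\sum w_a=\sum aw_a=\sum a^2w_a=0$ form a two-dimensional space. Take a basis $w',w''$ and put $\xi_a=(w'_a,w''_a)$. Every nonzero solution has at least four nonzero entries, so the five vectors $\xi_a$ are pairwise linearly independent. Let $\widehat g=-1$ at the frequencies $\pm\xi_a$, and $\widehat g=0$ elsewhere.

A relation with phase zero on four points has proportional entries. If these all lie in the support of $\widehat g$, then they are equal up to sign. As $p\ge5$ and their sum is zero, there are two of each sign, which contradicts \eqref{eq:paired}. So $\E_q\Theta_4(g)=0$. Each relation with phase zero on five points and with entries in the support contributes $-1$ to $\E_q\Theta_5(g)$, and $(\xi_a)$ is such a relation. Hence $\E_q\Phi_P(1+sg;q)<1$ for small $s>0$.
\end{proof}

\begin{lem}\label{lem:two}
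Let $P,P'\subset\F_p$ be non-congruent, and suppose that each is a triple or a parallelogram. Then the cone $\cK$ for $\cP=\{P,P'\}$ contains a separating vector.
\end{lem}

\begin{proof}
First consider $g(u)=e(\xi\cdot u)+e(-\xi\cdot u)$ with $\xi\ne0$. Since $p\ge5$, we have $\Theta_3(g)=0$, and a relation on four points with entries $\pm\xi$ has two entries of each sign. A parallelogram has exactly one splitting into pairs with $a_1+a_2=a_3+a_4$, and $\tau=a_1^2+a_2^2-a_3^2-a_4^2$ is nonzero. So the vector $E_\xi=\Theta_4(g)$ equals $e(\tau\xi\cdot q)+e(-\tau\xi\cdot q)$ on a parallelogram, and zero on a triple. It lies in $\cK$ by \eqref{eq:leading}. The sum $\sum_{\lambda\ne0}E_{\lambda\xi}$ equals $2h_\xi$ on a parallelogram.

Suppose that $P$ is a triple and $P'$ is a parallelogram. By \eqref{eq:radial}, the cone contains
\[
(0,2h_\xi)-\tfrac14(h_\xi,4h_\xi)=(-\tfrac14h_\xi,\,h_\xi).
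\]
This vector is separating, because $h_\xi$ has no zeros.

Now suppose that $|P|=|P'|$. We check that Lemma \ref{lem:affine} applies with $P_0=P$ and $\xi_*=(1,0)$. For triples this follows from Lemma \ref{lem:cubic}.

For parallelograms, translate $P$ to the form $\{b,-b,b',-b'\}$, where $b^2$ and $b'^2$ are distinct and nonzero. For linearly independent $\xi$ and $\zeta$, the vectors
\[
\xi_1=\xi+b'\zeta,\qquad\xi_2=\xi-b'\zeta,\qquad\xi_3=-\xi-b\zeta,\qquad\xi_4=-\xi+b\zeta
\]
form a relation on $P$ with phase $2(b^2-b'^2)\xi$. They are pairwise linearly independent. Let $\cM=\{\xi_1,\dots,\xi_4\}$ and $|z|=1$. Let $g$ be real with frequencies $\pm\xi_i$, and choose the four coefficients $\widehat g(\xi_i)$ uniformly from the unit circle subject to having product $z$.

As before, $\Theta_3(g)=0$, since the entries of a relation on a triple are proportional. So the expectation of $\Theta_4(g)$ lies in $\cK$. The only monomials of degree four with nonzero expectation come from $\cM$, from $-\cM$, and from the multisets $\{\xi_i,-\xi_i,\xi_j,-\xi_j\}$. For $i\ne j$ these last multisets give no relation, by linear independence. Hence
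\[
2\re(zC_\cM)+\sum_{i=1}^4E_{\xi_i}\in\cK.
\]
By \eqref{eq:radial}, we also have
\[
-E_{\xi_i}=\sum_{\lambda\ne0,1}E_{\lambda\xi_i}-2(h_{\xi_i},h_{\xi_i})\in\cK.
\]
Thus $\re(zC_\cM)\in\cK$. This holds for all independent $\xi$ and $\zeta$, so Lemma \ref{lem:affine} applies.

Let $U\subset\F_p^*$ be the group of squares of slopes of the affine maps from $P$ onto itself. If $\phi$ maps $P$ onto $P'$, then $\lambda_\phi^2\notin U$. Otherwise, composing $\phi$ with a symmetry of $P$ would give a map with slope $\pm1$, and the patterns would be congruent.

Let $v\in\cK$ be given by \eqref{eq:affine} with $\psi=1_U-|U|/p$, and write $q=(q_1,q_2)$. If $q_1\notin U$, then $v_P(q)<0$. If $q_1\in U$, then $v_{P'}(q)\le0$, since the sum defining it is empty or has only negative terms. In this case we also have $h_{(1,0)}(q)=-1$. So $v+\epsilon(h_{(1,0)},h_{(1,0)})$ is separating for small $\epsilon>0$, and it lies in $\cK$ by \eqref{eq:radial}.
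\end{proof}

\subsection{Local models over $\Z$}

Over the integers the cubic terms suffice. Call two triples \emph{similar} if an affine map takes one onto the other.

\begin{lem}\label{lem:int}
Let $P,P'\subset\Z$ be non-congruent, and suppose that each is a triple or a parallelogram. Then the cone $\cK$ for $\cP=\{P,P'\}$ contains a separating vector.
\end{lem}

\begin{proof}
Up to congruence, the parallelogram $\{0,a,b,a+b\}$ with $0<a<b$ contains two triples, with gaps $(a,b)$ and $(a,b-a)$. They are not similar, since $b^2-ab-a^2\ne0$ for positive integers $a,b$. The wider of them determines the parallelogram up to congruence. It follows that one of our patterns, say $P$, contains a triple $T$ which is not congruent to any triple in $P'$.

Apply Lemmas \ref{lem:cubic} and \ref{lem:affine} to a relation on $T$ with positive phase. Within either pattern, all triples similar to $T$ are congruent to each other. So, for every continuous $\psi$ on $\T$ with mean zero,
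\[
\big(m\,\psi(\ell q),\ m'\psi(\ell'q)\big)\in\cK.
\]
Here $m>0$, $m'\ge0$, and $\ell,\ell'$ are positive integers, all independent of $\psi$. If $m'>0$, then $\ell\ne\ell'$ by the choice of $T$.

Suppose that $m'>0$. Choose a short arc $I\subset\T$ such that the dilates $\ell I$ and $\ell'I$ are disjoint. Then $\ell q$ and $\ell'q$ cannot both lie in $I$, since $\ell\ell'q$ would lie in both dilates. Any $\psi$ with mean zero which is negative outside $I$ gives a separating vector.

Suppose that $m'=0$, so that $(\psi(\ell q),0)\in\cK$ for every $\psi$ with mean zero. Applying the same lemmas to a triple in $P'$ gives $(m_1\psi(\ell_1q),m_2\psi(\ell_2q))\in\cK$ with $m_2>0$. In this second vector take $\psi(\theta)=\psi_2(\ell\theta)/m_2$. Its first coordinate is then a function of $\ell q$ with mean zero, which we can alter freely using the first vector. Hence
\[
\big(\psi_1(\ell\ell_2q),\ \psi_2(\ell\ell_2q)\big)\in\cK
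\]
for all continuous $\psi_1,\psi_2$ with mean zero. Choose them to be negative outside two disjoint arcs, one for each function.
\end{proof}

\subsection{Proof of Theorem \ref{thm:transfer}}

\subsubsection{The construction}

Let $k=\max_{P\in\cP}|P|$. Let $C=\F_p$ or $C=\T$, according to the setting. We choose the ingredients in the reverse order of the levels, because each level has to outweigh the cost of those before it.

\vspace{0.1cm}
\noindent\textbf{Construction for level 3.} Let $g_0:C\to\mathbb{R}$ have $\widehat g_0(0)=0$. If $C=\F_p$, let $\widehat g_0=-1$ at all other frequencies. If $C=\T$, let $\widehat g_0(\xi)=-1$ for $0<|\xi|\le D$ and $\widehat g_0(\xi)=0$ for $|\xi|>D$. Here $D$ is large enough that every triple in a member of $\cP$ has a relation in this range.

Let $\rho=1+sg_0$. For each $P\in\cP$, the coefficient of $s^3$ in $\Phi_P(\rho;0)$ is negative. Fix $s>0$ and $\gamma>0$ so small that $\rho\ge0$, $\alpha\max\rho<1$, and
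\begin{equation}\label{eq:level3}
\E_{u,v\in C}\prod_{a\in P}\rho(u+av)\le1-\gamma\qquad\text{for all }P\in\cP.
\end{equation}
Then fix $0<t<1$ with
\begin{equation}\label{eq:t}
(1+t)^{2k}(1-\gamma)<1\qquad\text{and}\qquad\alpha(1+t)^2\max\rho\le1.
\end{equation}

\noindent\textbf{Construction for level 2.} The cone $\cK_t$ contains a separating vector, and being separating is an open condition. So some finite convex combination of the generators of $\cK_t$ is separating. For every large $K$, we can approximate it by an average of $K$ generators, with repetition allowed.

Let $X$ be a group of large order $K$. It is a vector space over $\F_p$ in the first setting, and cyclic of prime order in the second. We obtain local models $F_x$ for $x\in X$ with $\|F_x-1\|_\infty\le t$, and $\delta>0$, such that
\begin{equation}\label{eq:level2}
\min_{P\in\cP}\E_{x\in X}\Phi_P(F_x;q)\le1-\delta\qquad\text{for all }q\in Z.
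\end{equation}

Next we choose a group $Y$, a quadratic map $Q:Y\to Z$, and finite subgroups $Z_x$ of $Z$.
\begin{itemize}
\item Over $\F_p$, let $Y=\F_{p^m}$ with $m\ge2$. Let $Q(y)=(\Tr(y^2),\Tr(\beta y^2))$ for some $\beta\in Y\setminus\F_p$, and let $Z_x=Z$.
\item Over $\Z$, let $Y=\Z_m$ and $Q(y)=y^2/m$, and let $Z_x\subset\T$ be cyclic of order $p_x$. Here $K$, $m$ and the $p_x$ are distinct primes. The $p_x$ are fixed and large in terms of $\cP$, $D$ and the degrees of the models, and $m$ is larger still.
\end{itemize}
Let $H=\prod_{x\in X}Z_x$ and $V=X\times Y\times H$. As $m\to\infty$, with $X$ and $H$ fixed, we obtain $\F_p^n$ for all large $n$ in the first setting and infinitely many cyclic groups in the second. Define
\[
f_2(x,y,z)=F_x\big(Q(y)+z_x\big).
\]

\noindent\textbf{Construction for level 1.} Fix $0<\eta<\min(t,1/K)$ with $(1+\eta)^k(1-\delta)<1$. As in \cite{FP}, let $f_1(0)=1-(K-1)\eta$, and let $f_1(x)=1+\eta$ for nonzero $x\in X$. This function is positive and has mean one. For nonzero $d\in X$ and $P\in\cP$, at most one of the points $x+ad$ is zero. A direct count and the AM--GM inequality give
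\begin{equation}\label{eq:level1}
\Lambda_P(f_1;d)=(1+\eta)^{|P|-1}\big(1-(|P|-1)\eta\big)<1.
\end{equation}

\noindent\textbf{The set.} For each $(x,y)\in X\times Y$, independently choose a uniformly random homomorphism $\chi_{x,y}:H\to C$ and a uniformly random $b_{x,y}\in C$. Given these choices, put each point $(x,y,z)$ in $A$ independently with probability
\[
\alpha\,f_1(x)\,f_2(x,y,z)\,\rho\big(\chi_{x,y}(z)+b_{x,y}\big).
\]
This lies in $[0,1]$ by \eqref{eq:t}.

\subsubsection{The proof}

Write $f=f_1f_2$, and let $d=(d_X,d_Y,d_H)$ be nonzero. The next lemma plays the role of the stability lemma in \cite{FP}.

\begin{lem}\label{lem:stab}
Let $P\in\cP$. If $d_X\ne0$, then $\Lambda_P(f;d)=\Lambda_P(f_1;d_X)$. If $d_X=0$ and $d_Y\ne0$, then
\[
\Lambda_P(f;d)=\E_{x\in X}f_1(x)^{|P|}\,\Phi_P\big(F_x;Q(d_Y)\big).
\]
\end{lem}

\begin{proof}
In the integer setting, every trigonometric polynomial below has degree less than $m$ and all the $p_x$. Its average over a coset of a cyclic subgroup of one of these orders is therefore its average over $\T$.

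Suppose that $d_X\ne0$, and fix $x$ and $y$. The labels $x+ad_X$ are distinct. So the $|P|$ factors $f_2$ depend on distinct coordinates of $z$, and each has mean one. Averaging over $z$ removes them.

Suppose that $d_X=0$ and $d_Y\ne0$, and fix $x$. Let $B$ be the symmetric bilinear map with $B(y,y)=Q(y)$. The factor $f_2$ indexed by $a$ is $F_x(u+av+a^2Q(d_Y))$, where
\[
u=Q(y)+z_x,\qquad v=2B(y,d_Y)+(d_H)_x.
\]
Averaging over $z_x$, with $y$ fixed, amounts to averaging over $u\in Z$. The map $y\mapsto2B(y,d_Y)$ is a homomorphism onto $\F_p^2$, or onto the subgroup of $\T$ of order $m$. So averaging next over $y$ amounts to averaging over $v\in Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
We first bound the expectation of $\Lambda_P(A;d)$ over the random choices.

Suppose that $(d_X,d_Y)\ne0$. The points of each copy of $P$ then lie in distinct cosets of $H$. The corresponding factors $\rho$ are independent and have mean one, so the expectation is $\alpha^{|P|}\Lambda_P(f;d)$. If $d_X\ne0$, then Lemma \ref{lem:stab} and \eqref{eq:level1} bound $\Lambda_P(f;d)$ away from one for every $P$. If $d_X=0$, then Lemma \ref{lem:stab} and \eqref{eq:level2} give some $P$ with
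\[
\Lambda_P(f;d)\le(1+\eta)^k(1-\delta)<1.
\]

Suppose instead that $d_X=d_Y=0$, so $d_H\ne0$. The points of each copy of $P$ are distinct and lie in one coset of $H$. Their factors $\rho$ are $\rho(u+av)$, where $u=\chi_{x,y}(z)+b_{x,y}$ and $v=\chi_{x,y}(d_H)$. Here $u$ is uniform on $C$ and independent of $v$. The variable $v$ is uniform on $\F_p$, or on a cyclic subgroup of $\T$ of order at least $\min_xp_x$. By \eqref{eq:level3}, the expectation of $\Lambda_P(A;d)$ is at most
\[
\alpha^{|P|}(1+t)^{2k}(1-\gamma),
\]
which is less than $\alpha^{|P|}$ by \eqref{eq:t}.

None of these bounds depends on $m$. So there is $c>0$, independent of $m$, such that each nonzero $d$ has some $P\in\cP$ for which the expectation of $\Lambda_P(A;d)$ is at most $\alpha^{|P|}-2c$. The expected density of $A$ is $\alpha$.

The intersections of $A$ with the $K|Y|$ cosets of $H$ are independent. Changing one of them changes $\Lambda_P(A;d)$, or the density, by at most $k/(K|Y|)$. By the bounded differences inequality \cite{McD}, each of these quantities differs from its expectation by more than $|Y|^{-1/3}$ with probability at most $2\exp(-2|Y|^{1/3}/k^2)$. There are $O(|Y|)$ quantities, since $X$ and $H$ are fixed. For large $m$, a union bound gives the required set.
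\end{proof}

Theorem \ref{thm:main} now follows. Sufficiency is Theorem \ref{thm:suff}. Necessity over $\F_p$ follows from Lemmas \ref{lem:one} and \ref{lem:two} and Theorem \ref{thm:transfer}. Necessity over $\Z$ follows from Theorem \ref{thm:single}, Lemma \ref{lem:int}, and Theorem \ref{thm:transfer}.

\subsection{Proof of Theorem \ref{thm:ap}}

The statement for $\F_p^n$ is a special case of Lemma \ref{lem:two} and Theorem \ref{thm:transfer}. A group of prime order has no cosets on which to mix models, so here we give a single explicit model.

Let $g:\T\to\mathbb{R}$ be the even trigonometric polynomial whose nonzero coefficients are
\[
\widehat g(\pm1)=1,\quad\widehat g(\pm2)=-1,\quad\widehat g(\pm3)=20,\quad\widehat g(\pm6)=\tfrac1{40},\quad\widehat g(\pm12)=8000.
\]
The relations on $\{0,1,2\}$ and on $\{1,2,3\}$ are $(\xi,-2\xi,\xi)$, with phase $2\xi$. Those on $\{0,1,3\}$ and on $\{0,2,3\}$ are $(2\xi,-3\xi,\xi)$ and $(\xi,-3\xi,2\xi)$, with phase $6\xi$. Writing $y=\cos(12\pi q)$, we have
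\begin{align*}
J(q)&:=\sum_\xi\widehat g(\xi)^2\,\widehat g(2\xi)\,e(2\xi q)=20y+10(2y^2-1)-2\cos(4\pi q),\\
J'(q)&:=\sum_\xi\widehat g(\xi)\,\widehat g(2\xi)\,\widehat g(3\xi)\,e(6\xi q)=-40y.
\end{align*}
Therefore
\begin{align*}
\Phi_{\{0,1,2\}}(1+sg;q)&=1+s^3J(q),\\
\Phi_{\{0,1,2,3\}}(1+sg;q)&=1+2s^3\big(J(q)+J'(q)\big)+O(s^4).
\end{align*}
For every $q$,
\[
\min\big(J(q),\,J(q)+J'(q)\big)\le-20|y|+20y^2-8\le-8.
\]
Fix $s>0$ so small that $F=1+sg$ satisfies $0\le\alpha F\le1$, and that for each $q$ one of the two profiles is at most $1-8s^3$.

Let $N$ be a large prime, and define $f(x)=\alpha F(x^2/N)$ on $\Z_N$. For $d\ne0$, expand $\Lambda_P(f;d)$ in the Fourier coefficients of $F$, using
\[
\sum_a\xi_a(x+ad)^2=x^2\sum_a\xi_a+2xd\sum_aa\xi_a+d^2\sum_aa^2\xi_a.
\]
A term with $\sum\xi_a\ne0$ gives a Gauss sum of size $N^{-1/2}$. A term with $\sum\xi_a=0$ and $\sum a\xi_a\ne0$ vanishes. By \eqref{eq:fourier},
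\[
\Lambda_P(f;d)=\alpha^{|P|}\,\Phi_P(F;d^2/N)+O(N^{-1/2})
\]
uniformly in $d\ne0$. Similarly, $f$ has mean $\alpha+O(N^{-1/2})$.

Put each $x$ in $A$ independently with probability $f(x)$. By the bounded differences inequality and a union bound, with high probability the density and all the counts with $d\ne0$ are within $o(1)$ of those of $f$. This proves the statement for $\Z_N$.

For an interval $[N]$, use this set in $[N']$, where $N'$ is the largest prime not exceeding $N$. Then $N'/N\to1$, and passing from $\Z_{N'}$ to the interval cannot increase the number of progressions with a given difference. \qed

\end{document}
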